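\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Anomalous eternal solutions for the fast diffusion equation with weighted reaction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Iagar and S\'anchez on exponential self-similar solutions to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad \sigma=\frac{2(p-1)}{1-m},
$$
in $\real^N$, with $N\geq3$ and $0<m<1<p$. It covers existence and uniqueness of the anomalous exponents and of the profile for $m<(N-2)/N$, the change of sign of the exponents at $m=(N-2)/(N+2)$, and non-existence for $m\geq(N-2)/N$. The phase plane analysis is replaced by \emph{one scalar Cauchy problem}, which is compared with \emph{one explicit solution}.
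\end{abstract}

\section{Introduction}

This paper is concerned with the \emph{eternal solutions} of the fast diffusion equation with a weighted source
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad \sigma=\frac{2(p-1)}{1-m},
\end{equation}
where $x\in\real^N$, $N\geq3$ and $0<m<1<p$. Two values of $m$ govern the results:
$$
m_c=\frac{N-2}{N},\qquad m_s=\frac{N-2}{N+2}.
$$

Without the source, and for $m<m_c$, the equation has self-similar solutions that vanish in finite time and decay like $|x|^{-(N-2)/m}$. Their exponents are called \emph{anomalous}, because they are fixed by a nonlinear eigenvalue problem and not by scaling. They go back to King \cite{Ki93} and to Peletier and Zhang \cite{PZ95}; see also \cite[Section 7.2]{Va06}.

Iagar and S\'anchez \cite{IS22} discovered that Eq.~\eqref{eq1} has solutions with the same tail which exist for all $t\in\real$. Their proof, the only one we know of, studies a planar dynamical system. It classifies three finite critical points and up to four at infinity. It then builds an invariant region for small values of a parameter, and treats large values through a limit system, Dulac's criterion and the Poincar\'e--Bendixson theorem. The cases $m<m_s$, $m>m_s$ and $m=m_s$ are taken in turn, and non-existence for $m\geq m_c$ is deduced from \cite{Qi98,dPS00}.

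\medskip

\noindent\textbf{Main result.} The solutions in question have the form
\begin{equation}\label{SS}
U(x,t)=e^{\alpha t}f(\xi),\qquad \xi=|x|e^{-\beta t},\qquad \alpha=\frac{2}{m-1}\beta,
\end{equation}
and Eq.~\eqref{eq1} becomes the following equation for the profile $f$:
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0,\qquad \xi>0.
\end{equation}
The relation between $\alpha$ and $\beta$ in \eqref{SS} is assumed throughout. We prove \cite[Theorem 1.1]{IS22} in the following form.

\begin{theorem}\label{th.1}
Let $N\geq3$ and $p>1$.

(a) Let $m\in(0,m_c)$. There is exactly one pair $(\alpha,\beta)$ for which \eqref{ODE} has a positive solution such that, for some $A,C>0$,
\begin{equation}\label{prof}
f(0)=A,\qquad f'(0)=0,\qquad f(\xi)\sim C\xi^{-(N-2)/m}\quad\text{as }\xi\to\infty.
\end{equation}
For every $A>0$ there is exactly one such profile, and $U(t)\in L^1(\real^N)$ for all $t\in\real$.

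(b) These exponents satisfy $\alpha>0>\beta$ if $m<m_s$, $\alpha=\beta=0$ if $m=m_s$, and $\alpha<0<\beta$ if $m_s<m<m_c$.

(c) If $m\in[m_c,1)$, then \eqref{ODE} has no positive solution on $(0,\infty)$, for any $\beta\in\real$.
\end{theorem}

The value $A$ has to be prescribed in (a), since \eqref{ODE} is invariant under $f\mapsto\lambda^{2/(1-m)}f(\lambda\,\cdot)$. Part (c) assumes nothing about $f$ at $0$ or at infinity.

\medskip

\noindent\textbf{The method and its precedents.} In logarithmic variables a profile is a pulse, made of a rising and a falling branch, and $\beta$ must be chosen so that both branches reach the same height. The logarithmic variables appear in \cite[Section 6]{IS21} and \cite{IS22}. The idea of matching two half-orbits that depend monotonically on a parameter is that of \cite{IS22}, and the reflection exchanging them corresponds to the self-maps in \cite{IS22,IS25}. For the equation without source, Hui \cite{Hui} obtains the anomalous profile by writing the slope of each branch as a function of its amplitude and matching the two heights. First order equations with a positive part, like \eqref{IVP} below, are an established tool for monotone traveling fronts \cite{EGS13,DT16,DJKZ26}, and the linear equation for the difference of two slopes is classical \cite{FM77}.

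Two observations make the present proof short. First, if a branch is continued \emph{beyond its turning point}, its height can be read from its value at one fixed point $R$. The matching condition becomes the vanishing of a continuous function of $\beta\in\real$, and no critical point has to be linearized. Second, comparison with \emph{one linear function} gives both signs of this function, as well as the behavior of the profile at both ends. All $m\in(0,m_c)$ are treated at once. Besides calculus and Gronwall's lemma, we only use the Peano, Picard--Lindel\"of and Arzel\`a--Ascoli theorems.

\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.cauchy} introduces the scalar Cauchy problem and its comparison principle. Section \ref{sec.global} matches the two branches and proves Theorem \ref{th.1}.

\section{The first order equation. Basic analysis}\label{sec.cauchy}

Set
$$
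a=\frac{2m}{1-m},\qquad b=N-2-a=\frac{N(m_c-m)}{1-m},\qquad k=\frac1m,\qquad q=\frac pm.
$$
Then $1<k<q$ and
\begin{equation}\label{ab}
a-b=\frac{(N+2)(m-m_s)}{1-m}.
\end{equation}
We change variables by
\begin{equation}\label{change}
v(s)=\xi^af(\xi)^m,\qquad s=\ln\xi.
\end{equation}
Since $ak=a+2$, $\alpha=-(a+2)\beta$ and $\sigma=(a+2)(p-1)$, we have $f=\xi^{-a-2}v^k$ and
\begin{gather*}
(f^m)''+\frac{N-1}{\xi}(f^m)'=\xi^{-a-2}\big(v''+(b-a)v'-abv\big),\\
-\alpha f+\beta\xi f'=\xi^{-a-2}\beta(v^k)',\qquad \xi^\sigma f^p=\xi^{-a-2}v^q.
\end{gather*}
Hence \eqref{ODE} is equivalent to
\begin{equation}\label{vODE}
v''+h_\beta(v)v'=g(v),\qquad s\in\real,
\end{equation}
where
$$
h_\beta(z)=b-a+\beta kz^{k-1},\qquad g(z)=abz-z^q.
$$
Until Subsection \ref{subsec.nonex} we assume $m<m_c$, that is, $b>0$. Then $g>0$ on $(0,z_*)$ and $g<0$ on $(z_*,\infty)$, where $z_*=(ab)^{1/(q-1)}$, and $g'(z_*)<0$.

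\subsection{The Cauchy problem}

Where $v$ is monotone, $W=(v')^2/2$ is a function of $z=v$. It solves $W'=g-h\sqrt{2W}$, with $h=h_\beta$ if $v$ increases and $h=-h_\beta$ if $v$ decreases. For any $h\in C([0,\infty))\cap C^1((0,\infty))$ we therefore consider, on the whole half-line $z\geq0$, the problem
\begin{equation}\label{IVP}
W'=g(z)-h(z)P,\qquad P:=\sqrt{2\max\{W,0\}},\qquad W(0)=0.
\end{equation}
The right-hand side is continuous, and for bounded $z$ it is bounded by $C(1+|W|)$. By Peano's theorem and Gronwall's lemma, \eqref{IVP} has a solution $W\in C^1([0,\infty))$. We call the first positive zero $M$ of $W$ its \emph{height}, and set $M=\infty$ if there is no such zero.

\begin{lemma}[Shape of the solutions]\label{lem.shape}
Every solution of \eqref{IVP} is positive on $(0,M)$, and $M\geq z_*$. If $M<\infty$, then
\begin{equation}\label{tail}
W(z)=\int_M^zg(y)\,dy<0\qquad\text{for }z>M.
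\end{equation}
Moreover, $M=z_*$ is possible only if $h(z_*)>0$.
\end{lemma}

\begin{proof}
Note that $W'=g$ wherever $W\leq0$. Suppose that $W(z_1)\leq0$ for some $z_1\in(0,z_*)$. The minimum of $W$ over $[0,z_1]$ is then attained at a point of $(0,z_1]$. At this point $W\leq0$ and $W'\leq0$, which contradicts $W'=g>0$. So $M\geq z_*$ and $W>0$ on $(0,M)$.

Let $M<\infty$. We claim that $W<0$ just to the right of $M$. If $M>z_*$, this follows from $W'(M)=g(M)<0$. If $M=z_*$, then as $z\to z_*$ we have $P\to0$ and $h(z)-h(z_*)=O(|g(z)|)$, so that
$$
W'=(1+o(1))\,g-h(z_*)P.
$$
If $h(z_*)\leq0$, this gives $W'>0$ just to the left of $z_*$, which is impossible since $W>0=W(z_*)$ there. Thus $h(z_*)>0$, and the same formula gives $W'<0$ just to the right of $z_*$. The claim is proved. From then on $W'=g<0$, and \eqref{tail} follows.
\end{proof}

\begin{lemma}[Comparison]\label{lem.comp}
For $i=1,2$, let $W_i$ solve \eqref{IVP} with $h=h_i$, and let $P_i$, $M_i$ be associated to $W_i$ as above.

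(i) $|P_1(z)-P_2(z)|\leq\int_0^z|h_1-h_2|\,dy$ for $z\in[0,z_*]$.

(ii) If $h_1\leq h_2$ on an interval $[0,R]$, then $P_1\geq P_2$ on $[0,R]$.

(iii) If $h_1<h_2$ on $(0,\infty)$ and $M_1,M_2\in(z_*,\infty)$, then $M_1>M_2$.

\noindent In particular, the solution of \eqref{IVP} is unique.
\end{lemma}

\begin{proof}
Let $\mu=\min\{M_1,M_2\}$ and $D=P_1-P_2$. On $(0,\mu)$ we have $P_i'=g/P_i-h_i$, whence
\begin{equation}\label{Deq}
D'+\kappa D=h_2-h_1,\qquad \kappa:=\frac{g}{P_1P_2}.
\end{equation}
We solve this linear equation from $\varepsilon>0$ and let $\varepsilon\to0$. Since $D(\varepsilon)\to0$ and $\kappa>0$ near $0$, the initial term disappears and
\begin{equation}\label{D}
D(z)=\int_0^z(h_2-h_1)(y)\exp\left(-\int_y^z\kappa\right)dy,\qquad 0<z<\mu.
\end{equation}
This gives (i), because $\kappa>0$ on $(0,z_*)$.

In case (ii), formula \eqref{D} gives $P_1\geq P_2$ on $[0,\min\{\mu,R\}]$. If $\mu<R$, this forces $P_2(\mu)=0$, so $P_2=0$ on $[\mu,R]$ by \eqref{tail}.

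In case (iii), formula \eqref{D} gives $D>0$ on $(0,\mu)$. On $(z_*,\mu)$ we have $\kappa<0$, so $D$ increases there by \eqref{Deq}. Hence $P_1(\mu)>P_2(\mu)\geq0$, which means that $M_1>\mu=M_2$.

Finally, if $h_1=h_2$, then (ii) gives $P_1=P_2$, and so $W_1'=W_2'$.
\end{proof}

\subsection{The rising and the falling branch}

We write $W_\beta^\pm$, $P_\beta^\pm$, $M_\beta^\pm$ for the quantities corresponding to $h=\pm h_\beta$. Define $R$ and $B$ by
$$
R^{q-1}=(q+1)(a+b)^2,\qquad B=\frac{R^{q-k}}{k\min\{a,b\}}.
$$

\begin{lemma}[Estimates for the branches]\label{lem.est}
For every $\beta\in\real$,
\begin{equation}\label{slopes}
P_\beta^+(z)=az+O(z^k),\qquad P_\beta^-(z)=bz+O(z^k)\qquad\text{as }z\to0.
\end{equation}
The functions $\beta\mapsto W_\beta^\pm(R)$ are continuous on $\real$, and
\begin{equation}\label{signs}
\begin{aligned}
&W_\beta^+(R)<0\ \text{ if }\beta\geq0,&\qquad&W_{-B}^+(R)>0,\\
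&W_\beta^-(R)<0\ \text{ if }\beta\leq0,&&W_{B}^-(R)>0.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The substitution $(a,b,\beta)\mapsto(b,a,-\beta)$ preserves $g$, $R$ and $B$, and turns $h_\beta$ into $-h_\beta$. It is thus enough to consider $W_\beta^+$.

The function $W=a^2z^2/2$, for which $P=az$, solves \eqref{IVP} with $h$ equal to $\bar h(z)=b-a-z^{q-1}/a$. We have
$$
h_\beta(z)-\bar h(z)=z^{k-1}\left(\beta k+\frac{z^{q-k}}{a}\right),
$$
so Lemma \ref{lem.comp}(i) gives \eqref{slopes}. If $\beta=-B$, then $h_\beta\leq\bar h$ on $[0,R]$, and Lemma \ref{lem.comp}(ii) gives $P_\beta^+(R)\geq aR>0$. If $\beta\geq0$, then $h_\beta\geq\bar h$, and the same lemma gives $P_\beta^+\leq az$. As $-h_\beta\leq a$ in this case, we get $(W_\beta^+)'\leq g+a^2z$, and therefore
$$
W_\beta^+(R)\leq\frac{a(a+b)}{2}R^2-\frac{R^{q+1}}{q+1}<0.
$$

For the continuity, let $\beta_n\to\beta$. By Gronwall's lemma, the functions $W_{\beta_n}^+$ and their derivatives are uniformly bounded on bounded intervals, so Arzel\`a--Ascoli applies. Any locally uniform limit of a subsequence solves the integrated form of \eqref{IVP} with $h=h_\beta$. By uniqueness, it equals $W_\beta^+$.
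\end{proof}

\section{Global analysis. Proof of Theorem \ref{th.1}}\label{sec.global}

\subsection{Pulses and the matching condition}

A \emph{pulse} is a positive solution of \eqref{vODE} on $\real$ which tends to $0$ as $s\to\pm\infty$.

\begin{lemma}[Matching]\label{lem.match}
A pulse exists if and only if $M_\beta^+=M_\beta^-<\infty$. In this case the common height exceeds $z_*$, and the pulse is unique up to translation. Moreover, there are $c_1,c_2>0$ such that
\begin{equation}\label{asympt}
\begin{aligned}
&v(s)\sim c_1e^{as},\quad v'=av+O(v^k)&\qquad&\text{as }s\to-\infty,\\
&v(s)\sim c_2e^{-bs}&&\text{as }s\to+\infty.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Assume that $M_\beta^+=M_\beta^-=M<\infty$. The numbers $\pm h_\beta(z_*)$ cannot both be positive, so $M>z_*$ by Lemma \ref{lem.shape}. Hence $(W_\beta^\pm)'(M)=g(M)<0$, and $1/P_\beta^\pm$ is integrable near $M$. By \eqref{slopes}, it is not integrable near $0$. The formulas
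$$
s=-\int_{v(s)}^M\frac{dz}{P_\beta^+(z)}\quad(s\leq0),\qquad s=\int_{v(s)}^M\frac{dz}{P_\beta^-(z)}\quad(s\geq0)
$$
therefore define a continuous function $v:\real\to(0,M]$ which tends to $0$ at both ends. For $s\neq0$ it satisfies $v'=\pm P_\beta^\pm(v)$, with the upper sign for $s<0$, and so
$$
v''=(W_\beta^\pm)'(v)=g(v)-h_\beta(v)v'.
$$
As $s\to0$ from either side, $v'\to0$ and $v''\to g(M)$. Thus $v$ is of class $C^2$, and it is a pulse. For $s<0$,
$$
as+\ln\frac{M}{v(s)}=\int_{v(s)}^M\left(\frac1z-\frac{a}{P_\beta^+(z)}\right)dz.
$$
By \eqref{slopes} the integrand is $O(z^{k-2})$, so the integral has a finite limit as $s\to-\infty$. Together with \eqref{slopes}, this proves the first line of \eqref{asympt}. The second is obtained in the same way from $P_\beta^-$.

Conversely, let $v$ be a pulse. At a critical point we have $v''=g(v)$, and $v\neq z_*$ because $v$ is not constant. So every critical point is either a nondegenerate minimum below $z_*$ or a nondegenerate maximum above $z_*$. Since $\{v\geq z_*\}$ is compact, there are finitely many maxima, and hence finitely many critical points. Let $s_1$ be the first of them. It is a maximum, and $v'>0$ on $(-\infty,s_1)$.

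On this first arc, $W=(v')^2/2$ solves $W'=g-h_\beta\sqrt{2W}$ for $0<z<v(s_1)$. By Gronwall's lemma $W$ and $W'$ are bounded, so $W(0+)$ exists. It is zero, since $v'$ cannot have a positive limit at $-\infty$. Continued by $\int_{v(s_1)}^zg$ for $z>v(s_1)$, the function $W$ solves \eqref{IVP} with $h=h_\beta$. Thus $W=W_\beta^+$ and $v(s_1)=M_\beta^+$.

Let $s_0$ be a point of global maximum of $v$, and suppose that $s_0>s_1$. The increasing arc ending at $s_0$ starts at a level $z_1\in(0,z_*)$ and ends at a level at least $M_\beta^+$. Writing $(v')^2/2=\widetilde W(v)$ on this arc, we have
$$
\widetilde W(z_1)=0<W_\beta^+(z_1),\qquad \widetilde W(M_\beta^+)\geq0=W_\beta^+(M_\beta^+).
$$
The two functions therefore agree somewhere, so $(v,v')$ takes the same value at two different times. Then $v$ is periodic, which is absurd. Hence $s_0=s_1$ and $\max v=M_\beta^+$.

The function $v(-s)$ solves \eqref{vODE} with $-h_\beta$ in place of $h_\beta$, so the same argument gives $\max v=M_\beta^-$. Finally, $v$ is determined by the Cauchy data $v(s_0)=M_\beta^+$, $v'(s_0)=0$. It is thus a translate of the pulse constructed above.
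\end{proof}

\subsection{The anomalous exponent and final argument when $m\in(0,m_c)$}

\begin{proposition}\label{prop.beta}
There is exactly one $\beta\in\real$ for which a pulse exists. It has the sign of $a-b$, and it vanishes if $a=b$.
\end{proposition}

\begin{proof}
\emph{Existence.} By Lemma \ref{lem.est}, the function
$$
\Phi(\beta)=W_\beta^+(R)-W_\beta^-(R)
$$
is continuous and $\Phi(-B)>0>\Phi(B)$. Let $\beta$ be a zero of $\Phi$. Whatever the sign of $\beta$, one of the numbers $W_\beta^\pm(R)$ is negative by \eqref{signs}, and so both are. Lemma \ref{lem.shape} then gives $M_\beta^\pm\in[z_*,R)$ and
$$
\int_{M_\beta^+}^Rg\,dz=\int_{M_\beta^-}^Rg\,dz.
$$
Since $g<0$ on $(z_*,\infty)$, the two heights are equal, and Lemma \ref{lem.match} provides a pulse.

\emph{Sign.} Integrating \eqref{IVP} for the two branches and subtracting, we find
$$
0=\Phi(\beta)=-\int_0^Rh_\beta\,(P_\beta^++P_\beta^-)\,dz,
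$$
that is,
$$
\beta k\int_0^Rz^{k-1}(P_\beta^++P_\beta^-)\,dz=(a-b)\int_0^R(P_\beta^++P_\beta^-)\,dz.
$$
Both integrals are positive.

\emph{Uniqueness.} Suppose that pulses exist for $\beta<\gamma$. By Lemma \ref{lem.match}, the four heights lie in $(z_*,\infty)$. On $(0,\infty)$ we have $h_\beta<h_\gamma$ and $-h_\gamma<-h_\beta$. Applying Lemma \ref{lem.comp}(iii) twice gives the contradiction
\[
M_\beta^+>M_\gamma^+=M_\gamma^->M_\beta^-=M_\beta^+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}, parts (a) and (b)]
Let $f$ be a positive solution of \eqref{ODE} satisfying \eqref{prof}. Since $a+b=N-2$, the function $v$ in \eqref{change} is $O(e^{as})$ at $-\infty$ and $O(e^{-bs})$ at $+\infty$. It is therefore a pulse.

Conversely, let $v$ be a pulse and let $f$ be given by \eqref{change}. By \eqref{asympt}, $f^m\to c_1$ as $\xi\to0$ and $f^m\sim c_2\xi^{-(N-2)}$ as $\xi\to\infty$. Moreover, since $a(k-1)=2$,
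$$
\frac{m\xi f'(\xi)}{f(\xi)}=\frac{v'}{v}-a=O(v^{k-1})=O(\xi^2)\qquad\text{as }\xi\to0.
$$
Thus $f\in C^1([0,\infty))$ with $f'(0)=0$, and \eqref{prof} holds.

Profiles satisfying \eqref{prof} thus correspond exactly to pulses. Proposition \ref{prop.beta} gives the existence and uniqueness of $(\alpha,\beta)$. Together with \eqref{ab} and $\alpha=-2\beta/(1-m)$, it also gives (b). The pulse is unique up to translation, and replacing $v(s)$ by $v(s+\tau)$ multiplies $f(0)$ by $e^{(a+2)\tau}$. Hence each $A>0$ is attained by exactly one profile. Lastly, $m<m_c$ means that $(N-2)/m>N$, so $U(t)\in L^1(\real^N)$ for every $t$.
\end{proof}

\subsection{The range $m\in[m_c,1)$. Non-existence}\label{subsec.nonex}

\begin{proof}[Proof of Theorem \ref{th.1}, part (c)]
Now $b\leq0$, so $g(z)\leq-z^q$. Suppose that $v$ is a positive solution of \eqref{vODE} on $\real$, and set
$$
I=-v'-(b-a)v-\beta v^k,\qquad \varphi(z)=(a-b)z+|\beta|z^k.
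$$
The function $\varphi$ is increasing, and $I'=-g(v)$ by \eqref{vODE}. Hence
\begin{equation}\label{ineq}
I'\geq v^q>0,\qquad |v'+I|\leq\varphi(v).
\end{equation}
These inequalities are preserved by translations and by the reflection $(v(s),I(s))\mapsto(v(-s),-I(-s))$. As $I$ is not identically zero, we may assume that $I(0)>0$.

We claim that $I\leq\varphi(v)$ everywhere. Suppose that $I-\varphi(v)=\varepsilon>0$ at some point. As long as $I>\varphi(v)$, we have $v'\leq\varphi(v)-I<0$, so $I-\varphi(v)$ increases. Therefore $v'\leq-\varepsilon$ from that point on, which contradicts $v>0$.

For $s\geq0$ the claim gives $\varphi(v)\geq I(0)>0$. So $v$ is bounded away from zero there, and $I\leq\varphi(v)\leq Cv^k$ for some $C>0$. Since $q=kp$, \eqref{ineq} yields
$$
I'\geq(I/C)^p\qquad\text{for }s\geq0.
$$
As $p>1$ and $I(0)>0$, the function $I$ blows up at a finite value of $s$, a contradiction.
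\end{proof}

\noindent\textbf{Remark.} Restricting Theorem \ref{th.1} to positive profiles loses nothing. A nonnegative solution of \eqref{vODE} solves the linear equation $v''+h_\beta(v)v'=(ab-v^{q-1})v$, whose coefficients are continuous in $s$. If it vanishes at one point, then $v'$ vanishes there too, and $v\equiv0$.

\begin{thebibliography}{99}

\bibitem{dPS00} A. de Pablo and A. S\'anchez, \emph{Global travelling waves in reaction-convection-diffusion equations}, J. Differential Equations 165 (2000), 377--413.

\bibitem{DJKZ26} P. Dr\'abek, S. Jung, E. Ko and M. Zahradn\'ikov\'a, \emph{Traveling waves for bistable reaction-diffusion-convection equations with discontinuous density-dependent coefficients}, arXiv:2601.15107.

\bibitem{DT16} P. Dr\'abek and P. Tak\'a\v{c}, \emph{Convergence to traveling waves in the Fisher-Kolmogorov equation with a non-Lipschitzian reaction term}, arXiv:1605.05506.

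\bibitem{EGS13} R. Engui\c{c}a, A. Gavioli and L. Sanchez, \emph{A class of singular first order differential equations with applications in reaction-diffusion}, Discrete Contin. Dyn. Syst. 33 (2013), 173--191.

\bibitem{FM77} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977), 335--361.

\bibitem{Hui} K. M. Hui, \emph{A matching construction of self-similar profiles for the fast diffusion equation}, arXiv:2505.24131, version dated August 31, 2026.

\bibitem{IS21} R. G. Iagar and A. S\'anchez, \emph{Eternal solutions for a reaction-diffusion equation with weighted reaction}, arXiv:2102.00332.

\bibitem{IS22} R. G. Iagar and A. S\'anchez, \emph{Anomalous self-similar solutions of exponential type for the subcritical fast diffusion equation with weighted reaction}, Nonlinearity 35 (2022), 3385--3416; arXiv:2104.07556.

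\bibitem{IS25} R. G. Iagar and A. S\'anchez, \emph{A new transformation for the subcritical fast diffusion equation with source and applications}, arXiv:2502.13154.

\bibitem{Ki93} J. R. King, \emph{Self-similar behaviour for the equation of fast nonlinear diffusion}, Philos. Trans. Roy. Soc. London Ser. A 343 (1993), 337--375.

\bibitem{PZ95} M. A. Peletier and H. Zhang, \emph{Self-similar solutions of a fast diffusion equation that do not conserve mass}, Differential Integral Equations 8 (1995), 2045--2064.

\bibitem{Qi98} Y.-W. Qi, \emph{The critical exponents of parabolic equations and blow-up in $\real^n$}, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 123--136.

\bibitem{Va06} J. L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford University Press, 2006.

\end{thebibliography}

\end{document}
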